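# Lifetime of Bloch oscillations synchronized by a ring cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ ultracold bosons performing Bloch oscillations inside a unidirectionally pumped ring cavity, with both the atoms and the scattered light quantized. In the limit of a weak force and a correspondingly weak lattice, we prove that the cavity synchronizes the oscillations, even when most atoms fail to follow the lattice adiabatically. The atoms remain in the first Brillouin zone for $N^{\theta+o(1)}$ Bloch periods and are then lost, and we give $\theta$ in closed form. A resonant cavity has $\theta\le1$, however deep the lattice within this limit. Red-detuning the pump from a narrow cavity makes $\theta$ arbitrarily large. Vacuum fluctuations destroy the synchronization once the gain exponent per period exceeds $\ln N$.

## 1. Introduction

Bloch oscillations turn a force into a frequency [1], and an optical cavity allows this frequency to be read without destroying the sample. Such monitors have been proposed in several geometries [2–5] and realized in a standing-wave cavity [6]. For standing-wave cavities, the effect of quantum noise has also been studied [7].

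Samoylova, Piovella, Robb, Bachelard and Courteille found that a ring cavity pumped in one direction can also stabilize the oscillations [8, 9]. In their mean-field simulations, the cavity returns excited atoms to the lowest band and compensates for Zener tunneling and noise. They concluded that the stabilization lasts indefinitely. Their analytical treatment neglects the feedback, and they point out that a theory must involve more than two momentum states. We know of no later theory of this mode-locking.

Here we give such a theory for the quantized model, keeping all momentum states and an arbitrary cavity linewidth. Theorem 1 reduces the weak-force dynamics to a Markov chain, with an error bound. Theorem 2 proves synchronization and gives matching upper and lower bounds on its lifetime. It shows that the resonant configuration of [8, 9] is limited to $N^{1+o(1)}$ periods, and that a detuned configuration can exceed any prescribed power of $N$.

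Several ingredients are known. Superradiant cascades with Bose-enhanced rates, and the logarithmic delay of a pulse started by vacuum noise, are described in [10–12]. Selecting recoil transitions with a narrow cavity is the principle of [13, 14], and cavity sidebands were used to transport Bloch-oscillating atoms in [15]. Our reduction adapts the weak-coupling limit [16] and the error estimates of [17, 18]. The new results are the synchronization theorem, the lifetime law and the resulting choice of detuning.

## 2. Set-up

We use the geometry and parameters of [8]: recoil frequency $\omega_r$, Bloch frequency $\nu_b$, lattice depth $W_0$, pump–probe coupling $U_0$, cavity field decay rate $\kappa$ and pump–cavity detuning $\delta$. From now on $\kappa$, $\delta$ and inverse times are measured in units of $8\omega_r$, and momenta in units of the two-photon recoil. Put

$$\varepsilon=\frac{\nu_b}{8\omega_r},\qquad \sqrt\varepsilon\,w=\frac{W_0}{32\omega_r},\qquad U=\sqrt\varepsilon\,u=\frac{U_0}{8\omega_r}.$$

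The variable $s=\varepsilon t$ counts Bloch periods, and the evolution starts at $s=1/2$. The operator $c_n$ annihilates an atom of laboratory momentum $k_n=n+s-1/2$, and $a$ annihilates a probe photon. With $J_n=c_{n-1}^\dagger c_n$ and $J=\sum_nJ_n$, the master equation is

$$\dot\rho=-i[H,\rho]+\kappa(2a\rho a^\dagger-a^\dagger a\rho-\rho a^\dagger a),\tag{1}$$

$$H=\tfrac12\sum_nk_n^2c_n^\dagger c_n-\delta a^\dagger a+i\sqrt\varepsilon\,w(J-J^\dagger)+iU(a^\dagger J-aJ^\dagger).$$

Replacing $c_n$ by $\sqrt N C_n$ and $a$ by $\alpha$ gives the mean-field equations (6) and (7) of [8].

The transition $n\to n-1$ releases the energy $\omega_n(s)=n+s-1$. One transition is therefore Bragg-resonant at each integer $s$. During period $m$ we write $s=m+r$ with $0<r<1$, and say that the state $n$ lies in *zone* $j=n+m$. Zone $j$ contains the momenta between $j-\frac12$ and $j+\frac12$, and its occupation is $N_j$. Zone 0 is the first Brillouin zone. Away from the resonances it represents the lowest band of the weak lattice. Our measure of synchronization is

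$$f(s)=\langle N_0\rangle/N.$$

The relevant dimensionless quantities are

$$p=e^{-2\pi w^2},\qquad \Lambda=\frac{2Nu^2}{\kappa},\qquad \ell(\omega)=\frac{\kappa^2}{\kappa^2+(\delta+\omega)^2},$$

$$A=\Lambda\int_{-1}^0\ell(\omega)\,d\omega,\qquad B=\Lambda\int_0^1\ell(\omega)\,d\omega,\qquad R=\frac BA.\tag{2}$$

Here $p$ is the Zener probability. The gain $A$ describes scattering from zone 0 into zone $-1$, and the damping $B$ describes scattering from zone 1 into zone 0. The ratio $R$ depends only on $\kappa$ and $\delta$. It equals 1 for $\delta=0$ and exceeds 1 for $\delta<0$.

The weak-force limit is $\varepsilon\to0$ at given $N,u,w$. In Sections 3 and 4, constants in $O(\cdot)$ are bounded by polynomials in $N,u,w$ whose coefficients depend on $\kappa$ and $\delta$. We put $d=\varepsilon^{1/6}$ and assume $d<1/4$.

## 3. Bloch oscillation dynamics without cavity

We use a standard integration by parts, as in [18].

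**Lemma 1.** *Let $x'=(G+G_1)x+e$ and $\bar x'=G\bar x$ in a Banach space, with equal initial values and $\|x\|\le1$. Suppose that $G(s)$ generates contractions and that $P(s)=\int_{s_0}^sG_1$ obeys $\|P\|\le\bar P$. Then*

$$\|x-\bar x\|\le\int\|e\|+2\bar P\Big(1+\int(\|G\|+\|G_1\|+\|e\|)\Big).$$

*Proof.* The vector $y=x-Px-\bar x$ starts at zero and satisfies $y'=Gy+GPx-Px'+e$. Apply Duhamel's formula. ∎

Let $v(s,s')$ be the one-atom propagator for $u=0$. Let $D(s)$ be the diagonal free propagator, with entries $\exp(-\frac{i}{2\varepsilon}\int_0^sk_n^2)$, and let $I_m=[m+d,m+1-d]$.

**Lemma 2.** *(i) On $I_m$ we have $v(s,s')=E(s)E(s')^\dagger+O(d)$. Here $E=D\Theta$, and $\Theta$ is a diagonal unitary with $\|\Theta'\|=O(1/d)$.*

*(ii) We have $v(m+d,m-d)=S_m+O(d)$. The unitary $S_m$ is diagonal except for a block on $n=-m,1-m$, whose diagonal entries have modulus $\sqrt p$.*

*Proof.* In the picture defined by $D$, the wave function obeys $y'=w\varepsilon^{-1/2}Xy$, where

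$$X=\sum_n\big(e^{-i\varphi_n}|n-1\rangle\langle n|-{\rm h.c.}\big),\qquad \varphi_n=\varepsilon^{-1}\int_0^s\omega_n .$$

(i) Define the anti-Hermitian operator

$$F=\sum_n\big(i\omega_n^{-1}e^{-i\varphi_n}|n-1\rangle\langle n|-{\rm h.c.}\big).$$

On $I_m$ we have $F=O(1/d)$ and $F'=X/\varepsilon+O(d^{-2})$. Substitute $y=(1+\sqrt\varepsilon wF)x$. The inverse of the bracket has norm at most 1, so

$$x'=w^2XFx+O(\sqrt\varepsilon/d^2).$$

The diagonal of $XF$ is $i(\omega_{n+1}^{-1}-\omega_n^{-1})$. Multiplied by $w^2$, it generates $\Theta$.

The other entries lie on two side diagonals. They have phases $\pm(\varphi_n+\varphi_{n+1})$, with second derivative $\pm2/\varepsilon$, and monotone amplitudes bounded by $1/d$. By van der Corput's second-derivative estimate their integrals are $O(\sqrt\varepsilon/d)$, uniformly in $n$. A weighted shift has norm equal to the supremum of its weights. Lemma 1 therefore gives the error $O(\sqrt\varepsilon/d^2)=O(d)$.

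(ii) Let $X_0$ be the resonant term $n=1-m$ of $X$, and build $F$ from the other terms only. Now $F=O(1)$, and the same substitution gives $x'=w\varepsilon^{-1/2}X_0x+O(1)$. The last term contributes $O(d)$ across the window.

What remains is the Landau–Zener problem with coupling $w$ and detuning $\tau=(s-m)/\sqrt\varepsilon$, on $|\tau|\le d^{-2}$. On the whole line its survival probability is $e^{-2\pi w^2}$ [19]. For $|\tau|\ge d^{-2}$, repeat the substitution with the resonant term alone. This leaves a diagonal anti-Hermitian generator and a remainder $O(\tau^{-2})$. The omitted tails thus change the moduli of the matrix entries by $O(d^2)$, and adjusting the mixing angle by that amount gives $S_m$. ∎

Without the cavity, a fraction $p$ of the trapped atoms escapes in each period. The lifetime is of order $1/p$ periods.

## 4. Mode-locking with ring cavity

Consider the following Markov chain on the occupation numbers.

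**(a)** During a period, one atom moves from zone $j$ to zone $j-1$ at the rate, per unit $s$,

$$\frac\Lambda N\,\ell(j-1+r)\,N_j(N_{j-1}+1).\tag{3}$$

**(b)** At the end of a period, each zone $j\ne-1,0$ becomes zone $j+1$. The atoms of zones $-1$ and $0$ pass a beam splitter and form the new zones 0 and 1. The new $N_1$ is distributed as the occupation of the mode $\sqrt p\,b_0+\sqrt{1-p}\,b_{-1}$ in the Fock state $|N_{-1},N_0\rangle$. Here $b_j$ annihilates an atom in the old zone $j$.

**Theorem 1.** *Let the cavity start in vacuum and the atoms in a mixture of Fock states. At any time $s$ at distance at least $d$ from the integers, the distributions of the occupation numbers under (1) and under the chain differ by $O(s\,\varepsilon^{1/6})$ in total variation.*

**Theorem 2.** *Fix $\kappa>0$ and $\delta\le0$. In the chain, let $N\to\infty$ with*

$$A=\gamma\ln N,\qquad p=N^{-z+o(1)},\qquad p\le\bar p<1,$$

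*where $0<\gamma<1$ and $z\ge0$ are fixed. Initially let all atoms be in zones 0 and 1, with $N_0\ge f_0N$ for a fixed $f_0>0$. Put*

$$\boxed{\theta=R\gamma+\min(z,\,1-\gamma).}\tag{4}$$

*Then, for every $\xi>0$:*

*(i) $f(s)\to1$, uniformly for $1\le s\le N^{\theta-\xi}$ with $r\ge(\ln N)^{-1/2}$.*

*(ii) $f(s)\to0$, uniformly for $s\ge N^{\theta+\xi}$.*

*The following holds for all $N$, $\Lambda>0$ and $p$, and for any initial state:*

*(iii) The average $\bar f$ of $f$ over any full period, with weight $\ell(r-1)$, satisfies*

$$\bar f\le\frac12+\frac{1+\ln N}{2A}.\tag{5}$$

*In particular, complete synchronization is impossible for $\gamma>1$.*

In Theorem 2, $u$ is bounded and $w^2=O(\ln N)$. By Theorem 1, its conclusions therefore hold for the master equation (1), outside the resonance windows and up to any prescribed power of $N$ in time, provided that $\varepsilon\le N^{-C}$ with $C$ large enough.

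### Proof of Theorem 1

*Elimination of the field.* We work in the interaction picture of the lattice propagator $v^{\otimes N}$, where $\|J(t)\|\le N$. The moments $M_q=\langle a^{\dagger q}a^q\rangle$ satisfy, by the Cauchy–Schwarz inequality,

$$\dot M_q\le-2q\kappa M_q+2qUN\sqrt{M_qM_{q-1}}.$$

By induction, $M_q\le\alpha_*^{2q}$ with $\alpha_*=UN/\kappa=O(\sqrt\varepsilon)$.

Put $\sigma={\rm Tr}_c\rho$, $\sigma_1={\rm Tr}_c(a\rho)$ and $\lambda=\kappa-i\delta$, where ${\rm Tr}_c$ is the trace over the cavity. Equation (1) gives exactly

$$\dot\sigma=-U\big([J^\dagger,\sigma_1]+{\rm h.c.}\big),$$

$$\dot\sigma_1=-\lambda\sigma_1+UJ\sigma+U[J,{\rm Tr}_c(a\rho a^\dagger)]-U[J^\dagger,{\rm Tr}_c(a^2\rho)].$$

In trace norm, $\sigma_1$ is at most $\alpha_*$, and the last two partial traces are at most $\alpha_*^2$. Hence $\dot\sigma=O(\varepsilon)$, and the last two terms are $O(\varepsilon^{3/2})$. Integrating the second equation gives $\sigma_1=U\bar J\sigma+O(\varepsilon^{3/2})$, so that

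$$\frac{d\sigma}{ds}=-u^2\big([J^\dagger,\bar J\sigma]+{\rm h.c.}\big)+O(\varepsilon),\qquad \bar J(t)=\int_0^{t-t_0}e^{-\lambda\tau}J(t-\tau)\,d\tau.\tag{6}$$

Here $t_0$ is the initial time. The right-hand side of (6) is $O(1)$. Across a resonance window, the atomic state in the Schrödinger picture is therefore conjugated by $S_m^{\otimes N}$, up to $O(d)$.

*Averaging.* Let $s_1$ be the left end of $I_m$, or $1/2$ if $m=0$. By Lemma 2(i), after a constant unitary change of basis,

$$J=\sum_ne^{-i\chi_n}J_n+O(d),\qquad \chi_n=\varphi_n+\vartheta_n,\qquad \vartheta_n'=O(1/d).$$

We have $\varphi_n(s-\varepsilon\tau)=\varphi_n(s)-\omega_n\tau+\varepsilon\tau^2/2$. Also $\|\sum_n\beta_nJ_n\|\le N\sup_n|\beta_n|$ for any coefficients $\beta_n$. Consequently

$$\bar J=\sum_n\frac{e^{-i\chi_n}}{\lambda-i\omega_n}J_n+O(d)+O\big(e^{-\kappa(s-s_1)/\varepsilon}\big).$$

Since $\varphi_n-\varphi_{n'}=(n-n')t$, the leading generator in (6) has the form $\mathcal G(s,t)$. It is $2\pi$-periodic in $t$ and Lipschitz in $s$, with constant $O(1/d)$. Its average over $t$ retains the terms $n=n'$:

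$$\bar{\mathcal G}\sigma=-i[H_d,\sigma]+\frac\Lambda N\sum_n\ell(\omega_n)\Big(J_n\sigma J_n^\dagger-\tfrac12\{J_n^\dagger J_n,\sigma\}\Big),\tag{7}$$

where $H_d$ is diagonal in the Fock basis.

Freezing $s$ on successive intervals of length $2\pi\varepsilon$ shows that $\int(\mathcal G-\bar{\mathcal G})\,ds=O(\varepsilon/d)$. The bounded Lindblad generator (7) generates contractions in trace norm. Lemma 1 thus replaces (6) by (7) with error $O(d)$. Extending (7) from $I_m$ to the whole period costs another $O(d)$.

Up to $O(d)$ per period, the evolution is now a product of the maps generated by (7), diagonal unitaries and beam splitters. All are contractions, so the errors add.

*Absence of interference.* We claim that a matrix element $\langle\mathbf N|\sigma|\mathbf N'\rangle$ of this approximate state vanishes unless $N_j=N_j'$ for all $j\le-1$. This holds initially. The generator (7) and the diagonal unitaries preserve $\mathbf N-\mathbf N'$. A beam splitter changes this difference only in the new zones 0 and 1. This proves the claim.

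The populations after a beam splitter depend only on elements with $N_j=N_j'$ for all $j\ne-1,0$. By the claim and conservation of atom number, these elements are diagonal. The populations therefore follow rule (b), regardless of the phases in $S_m$. Between resonances, (7) gives rule (a). ∎

## 5. Clearing excited Bloch bands

We now assume the hypotheses of Theorem 2(i)–(ii). Set

$$L=\ln N,\qquad Z=N/L^4,\qquad r_*=L^{-1/2}.$$

Then $\Lambda$ is of order $L$. We also use $\ell\le1$, $\min_{[0,1]}\ell>0$, $\int_{\mathbb R}\ell=\pi\kappa$ and $\int_j^\infty\ell=O(1/j)$.

Call a probability *negligible* if it decreases faster than every power of $N$. We consider periods $m\le N^{\theta+1}$, so union bounds preserve negligibility. Constants are now independent of $N$. Define

$$K=\sum_{j\ge2}N_j,\qquad Y=\sum_{j\le-1}N_j,\qquad Y_2=\sum_{j\le-2}N_j .$$

The number $K$ cannot increase during a period, and it increases by $N_1$ at the end. Let $K_m$ be its value at the start of period $m$, and put $x_m=1-K_m/N$.

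Fix $0<\eta<1$ and let $T$ be the first $m$ with $x_m<\eta$. Put $b=\frac14\min(f_0,(1-\bar p)\eta)$. A period is *regular* if the following conditions hold throughout it.

- **(R1)** At most $2Z$ atoms have visited any one momentum state since its zone index reached 2.
- **(R2)** $Y_2\le L$ and $Y\le N^\gamma L^4$.
- **(R3)** $N_0\ge bN$.
- **(R4)** $N_1\le Z$ once a time $r_*$ has elapsed in the period.

**Lemma 3.** *Except with negligible probability, all periods $m\le\min(T,N^{\theta+1})$ are regular.*

*Proof.* We stop the chain at the first violation. We show that each condition has negligible probability of being the one violated.

(R1) All atoms have $n\le1$, so only polynomially many states are relevant. By (R4), a state enters zone 2 with at most $Z$ atoms. It then gains atoms at a rate at most $(\Lambda/N)\ell(\omega_{n+1})\,2Z(2Z+1)$. The integral of this rate over all times is $O(\Lambda Z^2/N)=o(Z)$. By comparison with a Poisson variable, a gain of $Z$ atoms has negligible probability.

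(R2) Let $Q=\sum_{j\le-2}(|j|-1)N_j$, so that $Q\ge Y_2$. Each jump out of a zone $j\le-1$ raises $Q$ by one. Each period end lowers $Q$ by at least one, unless $Q=0$.

These jumps have total rate at most $(\Lambda/N)Y(Y_2+1)\le N^{\gamma-1+o(1)}$. With $k=\lfloor L\rfloor$, the probability of more than $k$ of them in $k$ consecutive periods is at most $(kN^{\gamma-1+o(1)})^{k+1}$, which is negligible. Otherwise, after a period that starts with $Q=0$, one of the next $k$ periods does so too, and $Q\le k$ in between. Thus $Y_2\le L$.

It follows that $Y\le L$ at the start of each period. During the period, $Y$ increases at a rate at most $\Lambda\ell(r-1)(Y+1)$. Hence $Y+1$ is dominated by a linear pure birth process started from at most $L+1$ individuals. Its final size is a sum of that many independent geometric variables of mean $e^A=N^\gamma$. It exceeds $N^\gamma L^4$ with probability at most $(L+1)e^{-L^3/2}$.

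(R3) For $1\le m\le T$, the preceding period ended with $N_0\ge(\eta-o(1))N$ and $N_{-1}=o(N)$. The $q$th factorial moment of the new $N_1$ is

$$\big\|(\sqrt p\,b_0+\sqrt{1-p}\,b_{-1})^q|N_{-1},N_0\rangle\big\|^2\le\mu^q,$$

where $\mu=(\sqrt{pN_0}+\sqrt{N_{-1}})^2=pN_0+o(N)$. Take $q=\lceil\sqrt N\rceil$. The probability that the new $N_1$ exceeds $\mu+bN+q$ is at most $(\mu/(\mu+bN))^q$, which is negligible.

The period therefore starts with $N_0\ge2bN$, as does period 0. During the period, zone 0 loses only the $o(N)$ atoms added to $Y$.

(R4) By (R1) and (R3), the drift of $N_1$ is at most $-c\Lambda N_1+1$ for some $c>0$. Its martingale part has unit jumps and predictable quadratic variation at most $V=O(\Lambda N)$. The supremum of the absolute value of such a martingale exceeds $y$ with probability at most $2\exp[-y^2/2(V+y)]$ [20]. This is negligible for $y=N^{2/3}$.

Subtracting the martingale and integrating the differential inequality gives, after an elapsed time $r$,

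$$N_1\le Ne^{-c\Lambda r}+3N^{2/3}.$$

For $r\ge r_*$, this is less than $Z$. ∎

In a regular period, at most $2Z$ atoms return from zone 2. For $m\ge1$ we therefore have

$$N_0\le(x_m+o(1))N\ \text{ for all } r,\qquad N_0=(x_m+o(1))N\ \text{ for } r\ge r_*,\qquad x_{m+1}=x_m+o(1).\tag{8}$$

The cavity thus clears zone 1 within a vanishing fraction of each period, even if $\bar p$ is close to one.

## 6. Lifetime of the synchronized oscillations

Label the atoms, let each jump at the rate (3) divided by $N_j$, and assign the labels arbitrarily at the beam splitters. This does not change the law of the occupations.

Suppose that an atom's jump rate lies between two functions fixed at the start of a period. Its probability of not jumping then lies between the exponentials of minus their integrals. We apply this to the chain stopped at the first violation of regularity. The resulting errors are at most a power of $N$ times the conditional probability of a violation. They are negligible after averaging, and we omit them.

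Conditionally on the start of a period $1\le m\le T$, we obtain three estimates.

**(E1)** An atom in zone 1 makes no jump with probability $N^{-R\gamma x_m+o(1)}$. Indeed, by (8), its integrated rate lies within $o(L)$ of $x_mB$.

**(E2)** An atom in zone $j\ge2$ makes no jump with probability at least $e^{-\Gamma_j}$, where

$$\Gamma_2=\Lambda\Big(r_*+\frac{Z+1}N\Big)=O(\sqrt L),\qquad \Gamma_j=\frac{3\Lambda Z}N\int_{j-1}^j\ell\quad(j\ge3).$$

This follows from (R4) and (R1).

**(E3)** At the end of the period, $\mathbb E N_{-1}\ge N^{\gamma x_m-o(1)}$. Indeed, the drift of $N_{-1}+1$ is at least

$$\Big[\Lambda\ell(r-1)(x_m-o(1))\mathbf 1_{r\ge r_*}-\frac{\Lambda(L+1)}N\Big](N_{-1}+1),$$

and we may integrate this inequality.

Finally, rule (b) gives

$$\mathbb E[\text{new }N_1\mid N_{-1},N_0]=pN_0+(1-p)N_{-1}.\tag{9}$$

### Proof of Theorem 2(i)

Choose $\eta$ so close to 1 that $R\gamma(1-\eta)<\xi$. The increment $K_{m+1}-K_m$ is at most the number of atoms that start period $m$ in zone 1 and make no jump. By (9), (R2) and (E1), for $m\ge1$,

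$$\mathbb E\big[(K_{m+1}-K_m)\mathbf 1_{m<T}\big]\le(pN+N^\gamma L^4)N^{-R\gamma\eta+o(1)}=N^{1-\theta+R\gamma(1-\eta)+o(1)}.$$

Also $K_1\le Z$ by (R4). Summing gives $\mathbb EK_{\min(M,T)}=o(N)$, uniformly for $M\le N^{\theta-\xi}$.

Since $K_T>(1-\eta)N$, we have $\mathbb P(T\le M)\to0$. Hence $\mathbb Ex_M\to1$, and (8) gives $f\to1$. ∎

### Proof of Theorem 2(ii)

We may assume $\xi<1$. Now let $\eta$ be arbitrarily small. To account for atoms that are recaptured later, introduce the weights

$$\pi_j=0\quad(j\le1),\qquad \pi_j=\exp\Big(-\sum_{i\ge j}\Gamma_i\Big)\quad(j\ge2).$$

Then $\pi_2=N^{-o(1)}$. Let $\Phi_m=\sum_j\pi_jN_j$ at the start of period $m$, so that $0\le\Phi_m\le N$.

An atom in zone $j\ge2$ that makes no jump acquires the weight $\pi_{j+1}=e^{\Gamma_j}\pi_j$. By (E2), its expected weight does not decrease. An atom in zone 1 that makes no jump acquires the weight $\pi_2$. By (E1),

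$$\mathbb E[\Phi_{m+1}-\Phi_m\mid\text{start of period }m]\ge N_1N^{-R\gamma x_m-o(1)}.$$

For $m\ge2$, condition instead on the start of period $m-1$. This determines whether $m\le T$. On that event, $x=x_{m-1}$ lies in $[\eta,1]$. Equations (8) and (9) and estimate (E3) bound the expected increment below by

$$(pN+N^{\gamma x})N^{-R\gamma x-o(1)}\ge\big(pN^{1-R\gamma}+N^{\gamma-R\gamma}\big)N^{-o(1)}=N^{1-\theta-o(1)}.$$

Here we used $R\ge1$ and $x\le1$. Summing over $2\le m\le\min(M,T)$ gives

$$(M-1)\,\mathbb P(T\ge M)\,N^{1-\theta-o(1)}\le N+1.$$

For $M=\lfloor N^{\theta+\xi}\rfloor$, it follows that $T<M$ with probability tending to one.

At the start of period $T$, more than $(1-\eta)N$ atoms lie in zones $j\ge2$. By (R1), at most $2ZL^2=o(N)$ of them lie in zones $j\le L^2$.

Each of the others has a total future jump rate integrating to at most $\Lambda\int_{L^2-1}^\infty\ell=O(1/L)$. This bound uses only $N_{j-1}+1\le N$, so it holds whatever the remaining atoms do. With probability $1-o(1)$, such an atom never jumps again.

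Thus $f(s)\le\eta+o(1)$ for all $s\ge M$. Since $\eta$ is arbitrary, the claim follows. ∎

## 7. Impact of vacuum fluctuations

*Proof of Theorem 2(iii).* Let $h(n)=\sum_{i=1}^n1/i$, with $h(0)=0$. By (3), the drift of $h(N_{-1})$ is

$$\frac\Lambda N\Big[\ell(r-1)N_0-\ell(r-2)(N_{-2}+1)\mathbf 1_{N_{-1}\ge1}\Big].$$

If $N_{-1}\ge1$, then $N_{-2}+1\le N-N_0$. For $\delta\le0$ we also have $\ell(r-2)\le\ell(r-1)$. The drift is therefore at least $\Lambda\ell(r-1)(2N_0/N-1)$.

Integrating its expectation over one period gives $A(2\bar f-1)\le h(N)\le1+\ln N$, which is (5). ∎

This threshold is absent from the mean-field equations, in which an empty momentum state is not seeded by spontaneous scattering.

The parameters of Figs. 2 and 3 of [8] give $A\simeq11.4$ and $17.1$, corresponding to $\gamma\simeq1.15$ and $1.66$. For the second set, (5) gives $\bar f\lesssim0.83$. Theorem 1 does not provide a small error at those parameters. The comparison is therefore only an indication that quantum noise matters there.

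## 8. Impact of collisions and lattice noise

*Collisions.* Add to $H$ a pair interaction $\varepsilon V$, where $V$ is a sum of bounded, lattice-periodic functions of the interatomic separations, with norm at most polynomial in $N$. The photon bounds are unchanged. The equation for $\sigma_1$ acquires an error $O(\varepsilon^{3/2})$, and (6) acquires the term $-i[V(t),\sigma]$.

Since $V$ conserves total momentum, the fast dependence of this term is again $2\pi$-periodic in $t$. Its average retains only collisions with

$$n_1+n_2=n_3+n_4,\qquad n_1^2+n_2^2=n_3^2+n_4^2.$$

These conditions force $\{n_1,n_2\}=\{n_3,n_4\}$, so the average only changes $H_d$. Both theorems remain valid. This covers weak interactions, not the recoil-scale interactions simulated in [8].

*Lattice noise.* Let the lattice have a different depth and phase on each interval $(m-\frac12,m+\frac12)$. The proof of Theorem 1 applies after splitting $I_m$ at its midpoint. The phases drop out, and the beam splitters have individual Zener probabilities $p_m$.

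Lemma 3 and the proof of Theorem 2(i) use only an upper bound on these probabilities. Hence, for any sequence of phases and any $p_m\le\bar p<1$, synchronization lasts at least $N^{R\gamma-\xi}$ periods.

## 9. Two-state picture and choice of detuning

The following estimate explains (4), but is not used in its proof. Before a resonance, vacuum noise places about $e^A-1$ atoms in zone $-1$. Most of them emerge in zone 1 when $p$ is small, together with $pN$ Zener-tunneled atoms. Stimulated scattering then reduces $N_1/N_0$ by the factor $e^{-B}$. The number of atoms lost per period is thus roughly

$$\Big[\frac{pN}{1-p}+e^A-1\Big]e^{-B}=N^{1-\theta+o(1)}.$$

On resonance, $A=B$. The amplified noise and its subsequent damping cancel, leaving a loss of order one atom per period. Equation (4) becomes

$$\theta=\min(z+\gamma,1).$$

Compared with the cavity-free exponent $z$, a resonant cavity helps when $z<1$ and shortens the lifetime when $z>1$.

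For $\delta<0$, damping exceeds gain. Equation (4) gives $\theta<R$, with $\theta\to R$ as $\gamma\to1$, for every $z$. Choose $\delta=-1/2$, which places the pump $4\omega_r$ below the cavity resonance. Then

$$R=\frac{2\arctan(1/2\kappa)}{\arctan(3/2\kappa)-\arctan(1/2\kappa)}\sim\frac{3\pi}{4\kappa}\qquad(\kappa\to0).$$

Physical field decay rates of $4\omega_r$ and $\omega_r$ give $R\simeq3.4$ and $R\simeq16$. Cavities that resolve the recoil have been built [14].

For example, take a decay rate $4\omega_r$, $\gamma=0.9$, and a lattice that loses half of its atoms at each resonance. The bare lattice holds the atoms for a few periods, and a resonant cavity of the same gain holds them for $N^{0.9+o(1)}$ periods. The detuned cavity holds them for more than $N^3$ periods at large $N$.

## 10. Conclusion

In the weak-force limit, ring-cavity synchronization of Bloch oscillations follows from the full quantum dynamics. It requires no adiabatic passage, and it tolerates weak collisions and changes of the lattice between resonances. Its lifetime is finite, with the sharp exponent (4). Vacuum fluctuations restrict the gain to about $\ln N$, so the best attainable exponent is the ratio $R$ of damping to gain. This ratio equals one in the original resonant scheme and is unbounded for a narrow, detuned cavity.

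The results are asymptotic and require $\varepsilon$ to decrease as a power of $N$, which we have not optimized. At fixed $\varepsilon$, off-resonant transitions will impose further limits, as will free-space scattering, which is absent from (1). The borderline case $\gamma=1$ and initial populations outside zones 0 and 1 remain open.
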